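# Arbitrarily fast torsion growth in one-relator and in finitely presented solvable pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov constructed two-relator pro-$p$ groups in which the torsion in the abelianizations of open normal subgroups grows arbitrarily fast. He conjectured that the subgroups can be chosen with trivial intersection, and he asked for solvable examples. We prove the conjecture with a single relator, and we construct finitely presented solvable examples of derived length at most $4$. For odd $p$ we show that derived length $4$ is the least possible.

## 1. Introduction

Throughout, $p$ is a prime, subgroups are closed, homomorphisms and cocycles are continuous, and presentations are pro-$p$ presentations. For a finitely generated $\mathbb Z_p$-module $A$, let $t(A)$ be the order and $e(A)$ the exponent of its torsion subgroup. Thus $t(A)\ge e(A)$. The valuation $v$ is normalized by $v(p)=1$.

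### Previous results

Kar, Kropholler and Nikolov [KKN] found arbitrarily fast torsion growth in discrete solvable groups of derived length $3$. Their groups are not finitely presented. For finitely presented pro-$p$ groups, the best result known to us is the following.

**Theorem (Nikolov [N]).** *For every $f:\mathbb N\to\mathbb N$ there is a pro-$p$ group $G$ with two generators and two relators, and a chain of open normal subgroups $G>G_1>G_2>\cdots$, such that $t(G_i^{ab})>f(|G:G_i|)$ for all $i$.*

Nikolov conjectures that one can also require $\bigcap G_i=1$. His groups map onto Golod–Shafarevich groups, and he asks for finitely presented solvable examples. He also proves that torsion growth in $p$-adic analytic pro-$p$ groups is at most polynomial.

Finitely presented solvable pro-$p$ groups $G$ are subject to strong restrictions. Wilson [W, Corollary A] proved that the minimal number of generators of an open subgroup $U$ satisfies

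$$d(U)\le k\,|G:U|^{1/2},\tag{1}$$

where $k$ depends only on $G$. Bridson and Kochloukova [BK2] proved that the torsion-free rank of $U^{ab}$ is bounded if $G$ is moreover nilpotent-by-abelian-by-finite. In [BK1] they conjectured such a bound for all finitely presented solvable discrete groups.

### New results

**Theorem A.** *Let $p$ be any prime and $f:\mathbb N\to\mathbb N$ any function. There are pro-$p$ groups $\Gamma$ and $S$ with the following properties.*

1. *$\Gamma$ has a presentation with two generators and one relator. It is a semidirect product of a free pro-$p$ group of rank $2$ by $\mathbb Z_p$.*
2. *$S$ has a presentation with two generators and $\lfloor p/2\rfloor+2$ relators. It is solvable of derived length at most $4$.*
3. *Each $G\in\{\Gamma,S\}$ has a chain of open normal subgroups $G=G_0>G_1>\cdots$ with $\bigcap_n G_n=1$ such that, for every $n\ge0$,*
$$|G:G_n|=p^n\qquad\text{and}\qquad e(G_n^{ab})>f(|G:G_n|).$$

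This proves Nikolov's conjecture and answers his question. In addition, the chain passes through every index, and the lower bound holds for the exponent of the torsion. One relator is optimal, since open subgroups of free pro-$p$ groups have torsion-free abelianization. The next theorem shows that the derived length is optimal for odd $p$.

**Theorem B.** *Let $G$ be a finitely presented solvable pro-$p$ group, of derived length at most $3$ if $p$ is odd and at most $2$ if $p=2$. There is a constant $C$ such that every open normal subgroup $U$, of index $m$, satisfies*
$$e(U^{ab})\le Cm^2\qquad\text{and}\qquad \log t(U^{ab})\le C\sqrt m\,\log(2m).$$

For $p=2$ we do not decide whether derived length $3$ allows arbitrarily fast growth.

Our construction also shows that the pro-$p$ analogue of the Bridson–Kochloukova conjecture fails, at the largest rate that (1) permits.

**Theorem C.** *For every $p$ there is a finitely presented solvable pro-$p$ group with open normal subgroups $H_n$ of index $p^{2n}$ such that $H_n^{ab}$ has torsion-free rank $p^n+1$.*

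The proof of Theorem A has two parts. First we twist the permutation module of an affine group acting on $\mathbb Z_p$, in such a way that each level of coinvariants has its own freely chosen parameter. Then we impose finitely many commutator relations, one of them an infinite product, which force nilpotency of class at most $2$ on a normal subgroup without changing its abelianization.

We use standard facts about pro-$p$ groups and their cohomology from [DDMS] and [NSW].

## 2. The one-relator group

Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Let $u=1+q$, a topological generator of $1+q\mathbb Z_p$. Let
$$Q=\{z\mapsto \alpha z+\beta\ :\ \alpha\in1+q\mathbb Z_p,\ \beta\in\mathbb Z_p\}.$$
This is a metabelian pro-$p$ group of isometries of $\mathbb Z_p$. With $x:z\mapsto uz$ and $y:z\mapsto z+1$ we have
$$Q=\langle y\rangle\rtimes\langle x\rangle=\langle x,y\mid xyx^{-1}=y^u\rangle .$$
Let $R=\mathbb Z_p[[\langle y\rangle]]$, and let $\sigma$ be the automorphism of $R$ with $\sigma(y)=y^u$. Fix an element $g\in1+pR$, to be specified later.

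Let $E$ be the free pro-$p$ group on $y,s$, and let $N_0$ be the normal closure of $s$ in $E$. For $a\in\mathbb Z_p$ put $s_a=y^asy^{-a}$. The $R$-module $N_0^{ab}$ is free of rank one on the class of $s$. We identify it with $R$, so that $s_a$ has class $y^a$. Choose $w\in N_0$ with class $g$, and define an endomorphism $\theta$ of $E$ by
$$\theta(y)=sy^u,\qquad \theta(s)=w.$$

On the Frattini quotient $E/\Phi(E)$, the map $\theta$ sends $y$ to $sy$ and fixes $s$. Hence $\theta$ is an automorphism. The kernel of $\operatorname{Aut}(E)\to\operatorname{Aut}(E/\Phi(E))$ is pro-$p$, so $\theta$ generates a pro-$p$ subgroup of $\operatorname{Aut}(E)$. We may therefore form
$$\Gamma=E\rtimes_\theta\mathbb Z_p=\langle x,y,s\mid xyx^{-1}=sy^u,\ xsx^{-1}=w\rangle .$$
Eliminating $s=xyx^{-1}y^{-u}$ gives a presentation with generators $x,y$ and one relator.

The subgroup $N_0$ is normal in $\Gamma$, and $\Gamma/N_0=Q$. The $Q$-module $M=N_0^{ab}$ is $R$ with the action
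$$y\cdot \xi=y\xi,\qquad x\cdot \xi=g\,\sigma(\xi).\tag{2}$$

Call a quotient $G=\Gamma/L$ *admissible* if $L\le[N_0,N_0]$. In that case $N=N_0/L$ satisfies $G/N=Q$ and $N^{ab}=M$. The group $\Gamma$ itself is admissible.

## 3. Torsion in admissible quotients

Let $G$ be admissible. For $n\ge0$ let
$$Q_n=\langle x^{p^n},y^{p^n}\rangle=\{z\mapsto\alpha z+\beta\ :\ \alpha\in1+qp^n\mathbb Z_p,\ \beta\in p^n\mathbb Z_p\}.$$
This is a normal subgroup of index $p^{2n}$ in $Q$. Let $H_n$ be its preimage in $G$. Put
$$R_n=R/(y^{p^n}-1),\qquad g_n=\prod_{j=0}^{p^n-1}\sigma^j(g).$$

**Lemma 1.** *There is an exact sequence*
$$0\to R_n/(g_n-1)\to H_n^{ab}\to\mathbb Z_p\times\mathbb Z/qp^n\to0 .$$

*Proof.* The five-term sequence for $1\to N\to H_n\to Q_n\to1$ gives an exact sequence
$$H_2(Q_n,\mathbb Z_p)\to M_{Q_n}\to H_n^{ab}\to Q_n^{ab}\to0 .$$
We have $Q_n=\langle X,Y\mid XYX^{-1}Y^{-u^{p^n}}\rangle$, so $Q_n^{ab}\cong\mathbb Z_p\times\mathbb Z/qp^n$. The single relator has nonzero image in the abelianization of the free group. Hence $H_2(Q_n,\mathbb Z_p)=0$ by Hopf's formula.

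By (2), $x^{p^n}$ acts on $M$ as $\xi\mapsto g_n\sigma^{p^n}(\xi)$. Since $\sigma^{p^n}$ is trivial on $R_n$, we get $M_{Q_n}=R_n/(g_n-1)$. ∎

For the rest of this section, let $2\le a_0<a_1<\cdots$ be integers and take
$$\mu=\sum_{k\ge0}p^{a_k}y^{p^k}\in p^2R,\qquad g=\exp(\mu).\tag{3}$$
For a root of unity $\zeta$ of $p$-power order, let $\kappa(\zeta)$ be the least $k\ge0$ with $\zeta^{qp^k}=1$. Write $n^*=\max(0,n-2)$.

**Proposition 2.** *The module $M_{Q_n}=R_n/(g_n-1)$ is finite, and*
$$\log_p|M_{Q_n}|=np^n+\sum_{\zeta^{p^n}=1}a_{\kappa(\zeta)}.\tag{4}$$
*Moreover, $e(H_n^{ab})\ge p^{a_{n^*}}$.*

*Proof.* We have $g_n=\exp(\nu)$, where $\nu=\sum_{j=0}^{p^n-1}\sigma^j(\mu)\in p^2R$. The series $1+\nu/2!+\nu^2/3!+\cdots$ lies in $1+pR$, so it is a unit. Hence $g_n-1$ and $\nu$ generate the same ideal.

Modulo $qp^n$, the powers $u^j$ with $0\le j<p^n$ are exactly the classes $1+qb$ with $0\le b<p^n$. So for any $\eta$ with $\eta^{p^n}=1$,
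$$\sum_{j=0}^{p^n-1}\eta^{u^j}=\eta\sum_{b=0}^{p^n-1}\eta^{qb}=\begin{cases}p^n\eta&\text{if }\eta^q=1,\\0&\text{otherwise.}\end{cases}$$
Let $\zeta^{p^n}=1$. Evaluating $\nu$ at $y=\zeta$ and using this identity with $\eta=\zeta^{p^k}$ gives
$$\nu(\zeta)=p^n\sum_{k\ge\kappa(\zeta)}p^{a_k}\zeta^{p^k}.$$
Since the $a_k$ are strictly increasing, $v(\nu(\zeta))=n+a_{\kappa(\zeta)}$. Multiplication by $\nu$ on $R_n$ has determinant $\prod_\zeta\nu(\zeta)$. This proves finiteness and (4).

Now take $\zeta$ of order exactly $p^n$, so that $\kappa(\zeta)\ge n^*$. The finite group $R_n/(\nu)$ maps onto $\mathbb Z_p[\zeta]/(p^{n+a_{\kappa(\zeta)}})$. It therefore has exponent at least $p^{a_{n^*}}$, and it embeds in $H_n^{ab}$ by Lemma 1. ∎

The exponent of the torsion behaves well on passing to open subgroups.

**Lemma 3.** *If $U$ is open in a finitely generated pro-$p$ group $H$, then $e(H^{ab})\le|H:U|\,e(U^{ab})$.*

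*Proof.* The transfer $H^{ab}\to U^{ab}$ sends torsion elements to torsion elements. Its composite with the natural map $U^{ab}\to H^{ab}$ is multiplication by $|H:U|$. So $|H:U|\,e(U^{ab})$ kills the torsion of $H^{ab}$. ∎

This lets us obtain fast growth along any prescribed filtration, such as the Frattini, lower $p$-central or Zassenhaus series.

**Proposition 4.** *Let $F$ be the free pro-$p$ group on $x,y$, and let $F=F_0\ge F_1\ge\cdots$ be open normal subgroups with trivial intersection. Given $f$, the sequence $(a_k)$ can be chosen so that the following holds for every admissible $G$. If $U\le G$ lies between the images of $F_{i+1}$ and $F_i$ for some $i$, then $e(U^{ab})>f(|G:U|)$.*

*Proof.* We may assume that $f$ is nondecreasing. Put $b_i=|F:F_{i+1}|$. Let $n_i$ be the largest $n$ such that the image of $F_i$ in $Q$ lies in $Q_n$. It exists because this image is open and $\bigcap Q_n=1$.

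By compactness, every open subgroup of $F$ contains some $F_i$. So $n_i\to\infty$, and for each $k$ only finitely many $i$ have $n_i^*=k$. We can therefore choose $2\le a_0<a_1<\cdots$ such that
$$p^{a_k}>b_i\,f(b_i)\qquad\text{whenever }n_i^*=k.$$
For $U$ as in the statement, $U\le H_{n_i}$ and $|G:U|\le b_i$. Lemma 3 and Proposition 2 give
$$e(U^{ab})\ge e(H_{n_i}^{ab})/b_i>f(b_i)\ge f(|G:U|).\qquad∎$$

**Remark.** Formula (4) conflicts with Proposition 2.4.1 in the arXiv version of [L], which would give $\log_p|M_{Q_n}|=np^n+O(p^n)$. The proof there relies on the irreducible factors of the characteristic polynomial of $x$ on $R_n$ having degree bounded independently of $n$. That assertion fails already for odd $p$ and the constant $g=1+p$. In that case $x$ acts on $R_n$ as $1+p$ times a permutation matrix of order $p^{n-1}$.

## 4. A finitely presented solvable admissible quotient

In this section $g\in1+pR$ is arbitrary. Put
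$$I=\{1,\dots,\lfloor p/2\rfloor\},\qquad T=\{ip^k: i\in I,\ k\ge0\}.$$
We need two elementary properties of these sets.

* **(T1)** Every unit of $\mathbb Z_p$ has the form $\pm\alpha i$ with $\alpha\in1+q\mathbb Z_p$ and $i\in I$.
* **(T2)** If $\tau\in T$ and $v(\tau)=k-1$, then no other element of $T$ is congruent to $\tau$ modulo $p^k$.

Let $S$ be the quotient of $\Gamma$ by the relations
$$[s_0,s_i]=1\qquad(i\in I),\tag{5}$$
$$\prod_{\tau\in T}\,[s_\tau,\ s_{(1+p)\tau}]=1.\tag{6}$$
The product is taken in increasing order of the integers $\tau$. These tend to $0$ in $\mathbb Z_p$, so the factors tend to $1$ and the product converges in $[N_0,N_0]$. Thus $S$ is admissible, and it has a presentation with two generators and $\lfloor p/2\rfloor+2$ relators.

Deducing infinitely many commutator relations from finitely many is an idea familiar from the metabelian groups of Baumslag and Remeslennikov. Here we apply it to triple commutators, by an induction on $p$-adic distance.

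**Proposition 5.** *The image $N$ of $N_0$ in $S$ is nilpotent of class at most $2$.*

*Proof.* Write $\gamma_j(N)$ for the lower central series of $N$. Since $N$ is pro-$p$, it suffices to show that $\gamma_3(N)=\gamma_4(N)$. For this it suffices to show that every homomorphism $\lambda:\gamma_3(N)/\gamma_4(N)\to\mathbb F_p$ is zero.

The function $(n_1,n_2,n_3)\mapsto\lambda([[n_1,n_2],n_3])$ on $N^3$ is a homomorphism in each variable. So it depends only on the classes of the $n_j$ in $M/pM$. For $a,b,c\in\mathbb Z_p$ put
$$\phi(a,b,c)=\lambda([[s_a,s_b],s_c]).$$
The classes $y^a$ of the $s_a$ generate $M$ topologically, so it is enough to prove that $\phi=0$.

The function $\phi$ is alternating in its first two variables. By the Hall–Witt identity,
$$\phi(a,b,c)+\phi(b,c,a)+\phi(c,a,b)=0.\tag{7}$$
Since $g\equiv1\pmod p$, equation (2) shows that $\psi\cdot y^a\equiv y^{\psi(a)}\pmod{pM}$ for every affine map $\psi\in Q$. Conjugate (5) and (6) by a lift of $\psi$, and apply the continuous homomorphism $\gamma_2(N)\to\mathbb F_p$, $n\mapsto\lambda([n,s_c])$. For all $\psi\in Q$ and $c\in\mathbb Z_p$ we obtain
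$$\phi(\psi(0),\psi(i),c)=0\qquad(i\in I),\tag{8}$$
$$\sum_{\tau\in T}\phi\big(\psi(\tau),\psi((1+p)\tau),c\big)=0.\tag{9}$$
By continuity, only finitely many terms in (9) are nonzero.

We prove the following statement by induction on $k\ge1$:
$$(*_k)\qquad \phi(a,b,c)=0\ \text{ for all }c,\text{ whenever }a\not\equiv b\pmod{p^k}.$$

Suppose $v(b-a)=0$. By (T1), after possibly exchanging $a$ and $b$, we have $b-a=\alpha i$ with $\alpha\in1+q\mathbb Z_p$ and $i\in I$. Equation (8) for $\psi(z)=\alpha z+a$ gives $(*_1)$.

Now assume $(*_k)$. If $a\equiv b\not\equiv c\pmod{p^k}$, the last two terms in (7) vanish, and hence so does the first. Therefore
$$\phi(a,b,c)=0\quad\text{unless}\quad a\equiv b\equiv c\pmod{p^k}.\tag{10}$$
To prove $(*_{k+1})$, it remains to treat the case $v(b-a)=k$ and $c\equiv a\pmod{p^k}$. After possibly exchanging $a$ and $b$, write $b-a=\alpha ip^k$ as in (T1). Put
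$$\tau_0=ip^{k-1}\in T,\qquad \psi(z)=\alpha(z-\tau_0)+a.$$
Then $\psi(\tau_0)=a$ and $\psi((1+p)\tau_0)=b$.

For any other $\tau\in T$, property (T2) gives $\psi(\tau)\not\equiv a\equiv c\pmod{p^k}$. By (10), the term of (9) indexed by $\tau$ vanishes. So (9) reduces to $\phi(a,b,c)=0$, which proves $(*_{k+1})$.

Hence $\phi(a,b,c)=0$ whenever $a\ne b$. The case $a=b$ is trivial, so $\phi=0$. ∎

Since $S/N=Q$ is metabelian, $S$ is solvable of derived length at most $4$.

**Proof of Theorem A.** Take $(F_i)$ to be the Frattini series of $F$. Choose $(a_k)$ by Proposition 4 and define $g$ by (3). The groups $\Gamma$ and $S$ then satisfy assertions 1 and 2, and both are admissible and infinite.

In either group, the images of the $F_i$ form the Frattini series. This consists of open normal subgroups and has trivial intersection. Chief factors of finite $p$-groups have order $p$, so the series can be refined to a chain of open normal subgroups $G_n$ of index $p^n$. Proposition 4 applies to every $G_n$. ∎

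**Proof of Theorem C.** Take the group $S$ for $g=1$. Lemma 1 gives an exact sequence
$$0\to R_n\to H_n^{ab}\to\mathbb Z_p\times\mathbb Z/qp^n\to0,$$
and $R_n\cong\mathbb Z_p^{p^n}$. ∎

## 5. Smaller derived length: proof of Theorem B

Let $G$ be a pro-$p$ group with a presentation on $d$ generators and $r$ relators.

### 5.1. Reduction to irreducible representations

Let $K$ be the field obtained from $\mathbb Q_p$ by adjoining all roots of unity of $p$-power order, and let $\mathcal O$ be its valuation ring. Let $\xi\mapsto\bar\xi$ be the automorphism of $K$ that inverts these roots of unity. It preserves $v$.

By an *irreducible representation* we mean an irreducible representation over $K$ with open kernel, taken up to isomorphism. Finite $p$-groups are monomial. So each such representation is absolutely irreducible, and we may realize it as $\rho:G\to GL_n(\mathcal O)$ by monomial matrices whose nonzero entries are roots of unity of $p$-power order. It then preserves the form $\sum_i w_i\overline{w'_i}$.

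Put $m_\rho=|\rho(G)|$, and let $D_\rho=(K/\mathcal O)^n$ be the associated discrete $G$-module. We use two standard facts.

* **(F1)** For a finite $p$-group $P$, the map $\mathcal O[P]\to\prod_\rho M_{\dim\rho}(\mathcal O)$ is injective, and its image contains $|P|\prod_\rho M_{\dim\rho}(\mathcal O)$. This follows from Fourier inversion.
* **(F2)** If $B$ is normal in $G$ and $\rho(B)\ne1$, then some $z\in B$ acts as a scalar $\zeta$ of order $p$. Indeed, $\rho(B)$ meets the centre of $\rho(G)$ nontrivially, and Schur's lemma applies.

Let $J$ be the $r\times d$ matrix over $\mathbb Z_p[[G]]$ of Fox derivatives of the relators. Recall its two basic properties. If $U$ is open and normal and $P=G/U$, then $U^{ab}$ embeds in $\mathbb Z_p[P]^d/\mathbb Z_p[P]^rJ$. Also, evaluation on the generators identifies $Z^1(G,D_\rho)$ with the kernel of the block matrix $\rho(J)$ on $D_\rho^{\,d}$.

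Let $\varepsilon(\rho)$ be the least integer $k\ge0$ such that every nonzero elementary divisor of $\rho(J)$ over $\mathcal O$ divides $p^k$.

**Lemma 6.**

*(a) If $\varepsilon(\rho)\le k$ for all irreducible representations of $P=G/U$, then $e(U^{ab})\le p^k|P|$.*

*(b) If $p^k$ kills $H^1(G,D_\rho)$, then $\varepsilon(\rho)\le k$.*

*Proof.* (a) Let $\mathbf a\in\mathbb Z_p[P]^d$ be torsion modulo $\mathbb Z_p[P]^rJ$. The rows of $\rho(\mathbf a)$ are integral and lie in the $K$-row space of $\rho(J)$. So $p^k\rho(\mathbf a)=X_\rho\,\rho(J)$ for some matrix $X_\rho$ over $\mathcal O$.

By (F1), $p^k|P|\,\mathbf a=\mathbf bJ$ for some $\mathbf b\in\mathcal O[P]^r$. The coefficients of $\mathbf b$ lie in some ring $\mathbb Z_p[\zeta]$. Applying a $\mathbb Z_p$-linear retraction $\mathbb Z_p[\zeta]\to\mathbb Z_p$ to them, we may assume $\mathbf b\in\mathbb Z_p[P]^r$.

(b) By the Smith normal form,
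$$Z^1(G,D_\rho)\cong(K/\mathcal O)^l\oplus\bigoplus_j\mathcal O/\delta_j\mathcal O,$$
where the $\delta_j$ are the nonzero elementary divisors. The coboundaries form a divisible subgroup, so they lie in the first summand. Hence each $\mathcal O/\delta_j\mathcal O$ is a quotient of $H^1(G,D_\rho)$. ∎

### 5.2. One-dimensional representations

The following lemma goes back to Monsky [M]. We include a proof.

**Lemma 7.** *Let $\xi\in\mathbb Z_p[[\mathbb Z_p^d]]$. Then $v(\chi(\xi))$ is bounded as $\chi$ runs over the finite-order characters of $\mathbb Z_p^d$ with $\chi(\xi)\neq0$.*

*Proof.* We use induction on $d$; the case $d=0$ is trivial. Suppose $\chi_j(\xi)\ne0$ and $v(\chi_j(\xi))\to\infty$. There are finitely many characters of each order, so the orders of the $\chi_j$ tend to infinity.

Write $\chi_j(b)=\zeta_j^{\ell_j(b)}$ with $\ell_j:\mathbb Z_p^d\to\mathbb Z_p$ linear and surjective. After passing to a subsequence, $\ell_j$ converges to a surjective linear map $\ell$. Choose $b_1$ with $\ell(b_1)=1$, and put $\beta_j=\chi_j(b_1)$ and $\eta_j=\chi_j|_{\ker\ell}$. Since $\ell_j\to\ell$,
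$$\operatorname{ord}(\beta_j)/\operatorname{ord}(\eta_j)\to\infty .$$

Expand $\xi=\sum_k\xi_k(b_1-1)^k$ with $\xi_k\in\mathbb Z_p[[\ker\ell]]$. This ring is Noetherian, so the ideal generated by all the $\xi_k$ is generated by $\xi_0,\dots,\xi_h$ for some $h$. Thus $\alpha_j=\min_k v(\eta_j(\xi_k))$ is first attained at an index $k_j\le h$. It is finite because $\chi_j(\xi)\ne0$. It is bounded in $j$ by the induction hypothesis applied to $\xi_0,\dots,\xi_h$.

Any value $v(\eta_j(\xi_k))$ larger than $\alpha_j$ is larger by at least $1/\operatorname{ord}(\eta_j)$. On the other hand, $0<v(\beta_j-1)\le2/\operatorname{ord}(\beta_j)$ for large $j$. So for large $j$, the term of index $k_j$ in
$$\chi_j(\xi)=\sum_k\eta_j(\xi_k)(\beta_j-1)^k$$
has strictly smaller valuation than every other term. Hence $v(\chi_j(\xi))\le\alpha_j+h$, a contradiction. ∎

If $\rho$ is one-dimensional, the product of the nonzero elementary divisors of $\rho(J)$ divides a nonzero minor of $\rho(J)$. The image of $J$ over $\mathbb Z_p[[G^{ab}]]$ has finitely many minors. Lift them to $\mathbb Z_p[[\mathbb Z_p^d]]$ and apply Lemma 7. This gives
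$$\sup_{\dim\rho=1}\varepsilon(\rho)<\infty.\tag{11}$$

### 5.3. Representations that are nontrivial on an abelian normal subgroup

**Lemma 8.** *Let $B$ be an abelian normal subgroup of a pro-$p$ group $H$, and let $\rho$ be an irreducible representation of $H$ with $\rho(B)\ne1$. Then $p^2$ kills $H^1(H,D)$ for every quotient $\mathcal O[H]$-module $D$ of $D_\rho$.*

*Proof.* Take $z\in B$ and $\zeta$ as in (F2). Since $z$ is central in $B$, its action on $D$ induces the identity on $H^*(B,D)$. Hence $\zeta-1$, and therefore $p$, kills both $D^B$ and $H^1(B,D)$. Now apply the inflation–restriction sequence. ∎

### 5.4. The remaining representations

We now show that a cohomology class of large order produces an alternating form of large order on $G''$, and that a finite presentation allows only finitely many independent such forms. Exterior squares play a related role in King's criterion for finite presentability of metabelian pro-$p$ groups; see [BK2, §6].

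**Lemma 9.** *Suppose $p$ is odd and $A=G''$ is abelian. For all but finitely many irreducible $\rho$ with $\rho(A)=1$ and $\rho(G')\ne1$, the group $H^1(G,D_\rho)$ is killed by $p^{r+8}m_\rho$.*

*Proof.* **Step 1: a module of forms.** Let $G$ act trivially on $K/\mathcal O$. To a $2$-cocycle $\pi:G\times G\to K/\mathcal O$ associate the function
$$\omega(a,b)=\pi(a,b)-\pi(b,a)\qquad(a,b\in A).$$
Since $A$ is abelian, $\omega$ depends only on the class of $\pi$. Let $\Omega$ be the $\mathcal O$-module of all these functions.

The five-term sequence of the presentation shows that $H^2(G,K/\mathcal O)$ is a subquotient of $(K/\mathcal O)^r$. Hence so is $\Omega$. Any $r+1$ vectors in $K^r$ are linearly dependent. So any $r+1$ elements of $\Omega$ satisfy an $\mathcal O$-linear relation in which some coefficient is a unit.

**Step 2: constructing a form.** Let $\rho$ have dimension $n$, with $\rho(A)=1$ and $\rho(G')\ne1$. Suppose that the class of a cocycle $c:G\to D_\rho$ is not killed by $p^{r+8}m_\rho$.

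Since $A$ acts trivially on $D_\rho$, the restriction $c|_A$ is a $G$-equivariant homomorphism with finite image. Let $W$ be the $\mathcal O$-span of $c(A)$. It is an $\mathcal O[G]$-submodule, and $c$ induces a cocycle $G/A\to D_\rho/W$.

Apply Lemma 8 to $G/A$ and its abelian normal subgroup $G'/A$. It shows that $p^2c$ is cohomologous to a cocycle $c'$ with values in $W$. Coboundaries vanish on $A$, so $c'|_A=p^2c|_A$.

Let $\beta\in\mathcal O$ generate the annihilator of the finitely generated torsion module $W$. Then $p^2\beta$ kills the class of $c$, and therefore
$$v(\beta)>r+6+v(m_\rho).\tag{12}$$
Multiplication by $\beta$ identifies $(\beta^{-1}\mathcal O/\mathcal O)^n$ with $(\mathcal O/\beta\mathcal O)^n$. We regard $W$ as a submodule of the latter. On $W$ we then have the $G$-invariant sesquilinear pairing
$$h(w,w')=\beta^{-1}\sum_iw_i\overline{w'_i}\ \in K/\mathcal O .$$

By the choice of $\beta$, some $w\in W$ has a unit coordinate $w_i$. Let $E_{ii}$ be the corresponding matrix unit. By (F1) for $\rho(G)$, the vector $w'=m_\rho E_{ii}w$ lies in $W$. The value $h(w,w')$ is a unit times $m_\rho/\beta$, so $p^{r+6}h(w,w')\ne0$ by (12). Since $c(A)$ spans $W$ and $c'|_A=p^2c|_A$, there are $a_0,b_0\in A$ with
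$$p^{r+2}h(c'(a_0),c'(b_0))\ne0.\tag{13}$$

The cup product $\pi(\gamma,\gamma')=h(c'(\gamma),\gamma c'(\gamma'))$ is a $2$-cocycle on $G$. Its associated element of $\Omega$ is
$$\omega(a,b)=h(c'(a),c'(b))-h(c'(b),c'(a)).\tag{14}$$
By (F2), some $z\in G$ acts as a scalar $\zeta$ of order $p$. Then
$$\omega(za_0z^{-1},b_0)-\zeta^{-1}\omega(a_0,b_0)=(\zeta-\zeta^{-1})\,h(c'(a_0),c'(b_0)).$$
As $p$ is odd, $\zeta-\zeta^{-1}$ divides $p$. So (13) implies $p^{r+1}\omega\ne0$.

**Step 3: independence.** Suppose the lemma fails for infinitely many $\rho$. A finite group has finitely many irreducible representations. So among these $\rho$ we can choose $\rho_0,\dots,\rho_r$ such that $\rho_j$ is nontrivial on $B_j=\bigcap_{i<j}\ker\rho_i$, where $B_0=G$.

Let $\omega_j$ be the form given by Step 2 for $\rho_j$. By (F2), choose $z_j\in B_j$ acting in $\rho_j$ as a scalar of order $p$. Define an $\mathcal O$-linear operator on functions $A\times A\to K/\mathcal O$ by
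$$(\Delta_j\omega)(a,b)=p\,\omega(a,b)-\sum_{l=0}^{p-1}\omega(z_j^laz_j^{-l},b).$$
The element $z_j$ acts trivially in $\rho_i$ for $i<j$, and $1+z_j+\dots+z_j^{p-1}$ acts as zero in $\rho_j$. So (14) gives
$$\Delta_j\omega_i=0\quad(i<j),\qquad\Delta_j\omega_j=p\,\omega_j .$$

By Step 1 there is a relation $\sum_{j=0}^r\lambda_j\omega_j=0$ in which some $\lambda_j$ is a unit. We claim that $p^{r+1-j}\lambda_j\omega_j=0$ for every $j$, and argue by descending induction. Multiply the relation by $p^{r-j}$, which kills the terms of index greater than $j$, and apply $\Delta_j$. This gives the claim for $j$.

For an index $j$ with $\lambda_j$ a unit we obtain $p^{r+1}\omega_j=0$, contradicting Step 2. ∎

### 5.5. Conclusion

Let $G$ be as in Theorem B. We claim that there is an integer $k_0$ such that
$$\varepsilon(\rho)\le k_0+\log_pm_\rho\qquad\text{for every irreducible }\rho.$$
By Lemma 6(b), bounds on $H^1(G,D_\rho)$ give bounds on $\varepsilon(\rho)$. There are four cases.

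* If $\rho(G')=1$, the claim follows from (11).
* If $\rho(G')\ne1$ and $G$ is metabelian, apply Lemma 8 with $B=G'$.
* If $G$ has derived length $3$ and $\rho(G'')\ne1$, apply Lemma 8 with $B=G''$.
* Otherwise $p$ is odd and Lemma 9 applies. Its finitely many exceptions are absorbed by increasing $k_0$.

Let $U$ be open and normal of index $m$. Every irreducible representation of $G/U$ has $m_\rho\le m$, so Lemma 6(a) gives $e(U^{ab})\le p^{k_0}m^2$. Finally, $t(U^{ab})\le e(U^{ab})^{d(U)}$, and Wilson's bound (1) gives $\log t(U^{ab})=O(\sqrt m\,\log(2m))$. This proves Theorem B. ∎
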